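\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cala}{\mathcal{A}}

\title{\Large\bf Multivalued Non-Autonomous Dynamical Systems for
Navier-Stokes Equations without Almost Periodic Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Navier-Stokes equations on the two- or three-dimensional
torus, driven by a smooth quasi-periodic force with two frequencies and
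finitely many Fourier modes, may have no almost periodic solution. One fixed
Fourier coefficient of every Leray-Hopf solution fails even to be
asymptotically almost periodic. The same holds for all forces which are close
to the given one in the uniformly local $L^2(H^{-1})$ norm. The force
alternates unstable Kolmogorov flows with free decay, so that the Reynolds
stress iterates a quadratic map on the slowest modes. The lack of uniqueness
is handled by the weak upper semicontinuity of the multivalued solution map,
which also shows that the weak pullback attractor is measurable, although it
contains no continuous invariant torus.
\end{abstract}

\section{Introduction}

This paper concerns the existence of almost periodic solutions of the
Navier-Stokes equations on $\T^d=(\R/2\pi\Z)^d$ $(d=2,3)$:
\be\label{ns}
u_t-\Delta u+(u\cdot\nabla)u+\nabla p=f(t,x),\qquad \operatorname{div}u=0,
\ee
where $u$ and $f$ have zero mean in $x$, and $f$ is almost periodic in $t$.
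The viscosity has been normalized to one by scaling.

A time periodic force of any size produces a periodic weak solution; this goes
back to Prodi \cite{prodi}, Yudovich \cite{yud} and Prouse \cite{prouse1}.
Almost periodic solutions were constructed shortly afterwards by Foias
\cite{foias} and Prouse \cite{prouse2}, under a smallness condition on the
force. See also \cite{ap,lz}, and \cite{mon} for small quasi-periodic forces on
the torus. To the best of our knowledge, it has remained open whether the
smallness condition can be removed, even for smooth forces in two dimensions.

We prove that it cannot. For every irrational frequency ratio we construct a
smooth quasi-periodic force, acting only on wave numbers $|k|\le2$, for which
\eqref{ns} has no almost periodic Leray-Hopf solution. The solution is allowed
to have any frequency module, and almost periodicity may be understood in the
strong, weak, Stepanov or asymptotic sense. The conclusion holds in a whole
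neighborhood of this force. Hence the almost periodic forces which do admit
such a solution are not even dense (see Theorem \ref{main}). Our proof uses
the periodic boundary conditions, and we make no claim for no-slip conditions.

The main difficulty is that \emph{every} solution has to be excluded. It is
not enough to find complicated solutions in a symmetry class or near a given
orbit. We let the fluid decay freely for a long time, after which every
solution is small, regular and essentially contained in the first Stokes
eigenspace. A Kolmogorov flow with a single unstable eigenvalue then amplifies
one Fourier coefficient $z$, and the Reynolds stress of the amplified wave
writes a multiple of $|z|^2$ into a perpendicular mode. By repeating this
operation we evaluate a Chebyshev polynomial of high degree. The size of the
force does not depend on the degree, so the degree can be chosen after the
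radius of the absorbing ball. The resulting recursion folds every continuous
invariant graph infinitely often.

A second difficulty is that in three dimensions the solution map cannot be
assumed to be single-valued when the force is perturbed in $L^2(H^{-1})$; see
\cite{abc}. Here we follow Wang \cite{wang}. In his work on stochastic wave
equations without uniqueness, he replaced the continuity of the solution map by
the weak upper semicontinuity of a multivalued function, and showed that this
property implies Borel measurability. We do all computations for one idealized
system with a discontinuous background flow, whose solutions become unique
after the free decay. Weak upper semicontinuity then carries the recursion over
to all Leray-Hopf solutions of all nearby systems, whether or not they are
regular. This yields both the smooth force and its neighborhood. Wang's
measurability theorem is used only for the attractor (Lemma \ref{att}).

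Almost periodic ordinary differential equations with bounded solutions but no
almost periodic one were found in \cite{opial,ff}; see also \cite{lz}. The
folding of invariant graphs is familiar from strange nonchaotic attractors
\cite{gopy}. Our analysis of the Kolmogorov flow uses the continued fractions
of Meshalkin and Sinai \cite{ms} and the energy-enstrophy functional, as in
Marchioro \cite{mar}. The idea of assembling a fluid evolution from elementary
gates appears in Tao \cite{tao} for an averaged equation, and forces which
carry out computations on a flow starting from rest were constructed in
\cite{oai}. Transverse homoclinic orbits of \eqref{ns} in an invariant symmetry
class were recently obtained in \cite{chaos}. These last two constructions
concern particular solutions, and do not exclude almost periodic ones.

Section 2 contains the abstract tools, including the obstruction to almost
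periodicity. In Section 3 we study the multivalued solution map. Section 4
deals with perturbations of Kolmogorov flows. The force is constructed, and the
main result is proved, in Section 5.

Throughout, $\T^d$ carries the normalized measure. We denote by $H$ the space
of real divergence-free $L^2$ fields of zero mean, with norm $\|\cdot\|$, and
put $V=H\cap H^1$ with $\|u\|_V=\|\nabla u\|$. We write $A=-\Delta$ and
$B(u,v)=P((u\cdot\nabla)v)$, where $P$ is the Leray projection. The eigenspace
of $A$ for the eigenvalue $1$ is $E$, and $Q$ is the orthogonal projection onto
$E^\perp$, on which $A\ge2$. With $e_j$ the coordinate vectors, we use the two
Fourier coefficients
\[
\ell_1(u)=\widehat u_2(e_1),\qquad \ell_2(u)=\widehat u_1(e_2).
\]
Finally, $\|f\|_b^2=\sup_t\int_t^{t+1}\|f(s)\|_{V'}^2ds$. When $d=2$, third
components are to be ignored.

\section{Multivalued functions and almost periodic sequences}

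In this section we collect the results which do not involve the equation.
Let $X$ be a metric space and $Z$ a Banach space. The following definition and
theorem are Definition 2.2 and Theorem 2.3 of \cite{wang}.

\begin{defn}\label{wusc}
A multivalued function $G:X\to2^Z$ is weakly upper semicontinuous if, whenever
$x_n\to x$ and $z_n\in G(x_n)$, a subsequence of $\{z_n\}$ converges weakly to
a point of $G(x)$.
\end{defn}

\begin{thm}\label{meas}
Suppose $Z$ is separable and $G:X\to2^Z$ is weakly upper semicontinuous. Then
$G$ is measurable: the set $\{x:G(x)\cap O\ne\emptyset\}$ is Borel for every
open $O\subseteq Z$.
\end{thm}

The same property makes strict inequalities stable.

\begin{lem}\label{stable}
Suppose $G:X\to2^Z$ is weakly upper semicontinuous and $K\subseteq X$ is
compact. Let $\Psi:X\times Z\to\R$ satisfy $\Psi(x_n,z_n)\to\Psi(x,z)$ whenever
$x_n\to x$ and $z_n\rightharpoonup z$. If $\Psi(x,z)<0$ for all $x\in K$ and
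$z\in G(x)$, then there exists $\delta>0$ such that $\Psi(x,z)<0$ whenever
$\operatorname{dist}(x,K)<\delta$ and $z\in G(x)$.
\end{lem}

\begin{proof}
Otherwise there are $x_n\to x\in K$ and $z_n\in G(x_n)$ with
$\Psi(x_n,z_n)\ge0$. A subsequence of $\{z_n\}$ converges weakly to some
$z\in G(x)$, and then $\Psi(x,z)\ge0$, a contradiction.
\end{proof}

A complex function on a right half-line of $\R$ or $\Z$ is called
asymptotically almost periodic if it is the sum of a Bohr almost periodic
function and a function tending to zero at $+\infty$. Let $P_N$ be the
Chebyshev polynomial, $P_N(\cos\varphi)=\cos N\varphi$. Our obstruction to
almost periodicity is the following.

\begin{lem}\label{obs}
Suppose $\alpha/2\pi$ is irrational, $0<\eta\le1$ and $N\ge1000/\eta$. Let
$c_n=4+2\cos n\alpha$. If a complex sequence $\{z_n\}$ satisfies
\be\label{rec}
|z_n-c_n|\le1,\qquad
\Big|z_{n+1}-c_{n+1}-\eta P_N\big(|z_n|^2/50\big)\Big|\le\frac\eta4
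\ee
for all large $n$, then it is not asymptotically almost periodic.
\end{lem}

\begin{proof}
Suppose it is. Let $\Omega$ be the Bohr compactification of $\Z$, written
additively, and let $\omega_0\in\Omega$ be the image of $1$. There is a
continuous $\zeta:\Omega\to\C$ with $z_n-c_n-\zeta(n\omega_0)\to0$. Let $\chi$
be the character with $\chi(\omega_0)=e^{i\alpha}$, and put
\[
c=4+2\re\chi,\qquad \rho=|\zeta+c|,\qquad
\varphi(\rho)=\arccos(\rho^2/50).
\]
Every tail $\{n\omega_0:n\ge n_0\}$ is dense in $\Omega$. Hence \eqref{rec}
gives, for all $\omega\in\Omega$,
\be\label{obs1}
|\zeta(\omega)|\le1,\qquad
\big|\zeta(\omega+\omega_0)-\eta\cos\big(N\varphi(\rho(\omega))\big)\big|
\le\eta/4.
\ee
In particular $1\le\rho\le7$ and $|\im\zeta|\le\eta/4$, so that
\be\label{obs2}
0\le\rho-(\re\zeta+c)\le\eta/4.
\ee
The character $\chi$ has infinite order and $\R$ is divisible. So there is a
homomorphism from the dual group of $\Omega$ to $\R$ which sends $\chi$ to $1$.
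By duality it defines a continuous homomorphism $\xi:\R\to\Omega$ with
$\chi(\xi(s))=e^{is}$.

Call an arc $\{\omega+\xi(s):0\le s\le l\}$ a crossing of length $l$ if the
values of $\re\zeta$ at its endpoints differ by at least $3\eta/2$. Let $h$ be
the infimum of the lengths of all crossings. Since $\zeta$ is uniformly
continuous, $h>0$.

Suppose the values of $\rho$ at the endpoints of an arc of length $l$ differ by
at least $D$. Since $|\varphi'|\ge1/25$ on $[1,7]$ and $25\pi<80$, the function
$N\varphi(\rho)$ passes through at least $ND/80-1$ consecutive multiples of
$\pi$ along this arc. Take the times of first passage through them. By
\eqref{obs1}, the translate by $\omega_0$ of the arc between two successive
such times is a crossing. Therefore, if $ND>160$,
\be\label{obs3}
h\le\frac{l}{ND/80-2}.
\ee
On the arc from $0$ to $\xi(\pi)$ the function $c$ changes by $4$, and hence
$\rho$ changes by at least $2$. By \eqref{obs3} we get
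$h\le\pi\eta/23<\eta/7$. Now take a crossing of length $l<2h$. Along it $c$
changes by at most $2l<4\eta/7$. By \eqref{obs2}, $\rho$ changes by at least
\[
\frac{3\eta}2-\frac{4\eta}7-\frac\eta4>\frac\eta2 .
\]
Then \eqref{obs3} with $D=\eta/2$ yields $h\le l/4<h/2$, which is impossible.
\end{proof}

\section{Multivalued solution maps for Navier-Stokes equations}

We now study the solutions of \eqref{ns} as a multivalued function of the
force. It is convenient to subtract a background flow $U$ and to consider
\be\label{pert}
w_t+Aw+B(U,w)+B(w,U)+B(w,w)=g
\ee
on an open interval $I$. Here $U\in L^\infty(I;H\cap W^{1,\infty})$ may be
discontinuous in time, and $g\in L^2_{loc}(I;V')$.

\begin{defn}\label{lh}
A Leray-Hopf solution of \eqref{pert} is a weakly continuous function
$w:I\to H$ in $L^2_{loc}(I;V)$ which solves \eqref{pert} in the sense of
distributions and satisfies, for almost every $s\in I$ and every $t>s$ in $I$,
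\be\label{ener}
\frac12\|w(t)\|^2+\int_s^t\|w\|_V^2\,dr\le
\frac12\|w(s)\|^2+\int_s^t\langle g-B(w,U),w\rangle\,dr.
\ee
\end{defn}

For $U=0$ and $g=f$ these are the Leray-Hopf solutions of \eqref{ns}. If $U$ is
smooth and $B(U,U)=0$, then $w$ is a Leray-Hopf solution of \eqref{pert} if and
only if $u=U+w$ is one of \eqref{ns} with
\be\label{force}
f=U_t+AU+g.
\ee
A solution in $C([s,t];V)$ is called strong. We use the classical weak-strong
uniqueness theorem \cite{ser,tem}, whose proof is not affected by the linear
terms containing $U$. It states that if \eqref{ener} holds from the time $s$,
and a strong solution with the initial value $w(s)$ exists on $[s,t]$, then it
coincides with $w$ there.

Fix a bounded interval $I$, two times $t_1,t_2\in I$ and constants $M,R>0$. Let
$X_M$ be the set of pairs $(U,g)$ with
$\|U\|_{L^\infty(I;W^{1,\infty})}\le M$ and $g\in L^2(I;V')$, with the metric
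of $L^2(I;W^{1,\infty})\times L^2(I;V')$. Define
\be\label{defG}
\begin{split}
G(U,g)=\big\{(w(t_1),w(t_2)):\ &w\text{ is a Leray-Hopf solution of
\eqref{pert}}\\
&\text{with }\|U+w\|\le R\text{ a.e. in }I\big\}.
\end{split}
\ee

\begin{lem}\label{usc}
The multivalued function $G:X_M\to2^{H\times H}$ is weakly upper
semicontinuous.
\end{lem}

\begin{proof}
Let $(U_n,g_n)\to(U,g)$, and let $w_n$ be corresponding solutions as in
\eqref{defG}. They are bounded in $L^\infty(I;H)$. By \eqref{ener} they are
bounded in $L^2(I;V)$, and by \eqref{pert} their time derivatives are bounded
in $L^{4/3}(I;V')$. By the Aubin-Lions and Arzel\`a-Ascoli theorems, a
subsequence converges to a weakly continuous function $w$ in the following
senses:
\[
w_n\rightharpoonup w\ \text{in }L^2(I;V),\qquad
w_n\to w\ \text{in }L^2(I;H),
\]
\[
w_n(t)\rightharpoonup w(t)\ \text{in $H$ for every }t,\qquad
w_n(s)\to w(s)\ \text{in $H$ for almost every }s.
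\]
It follows that $w$ solves \eqref{pert} and that $\|U+w\|\le R$ almost
everywhere. The integral on the right-hand side of \eqref{ener} converges,
since $g_n\to g$ strongly in $L^2(I;V')$, $\nabla U_n\to\nabla U$ in
$L^2(I;L^\infty)$, and $w_n\to w$ in $L^4(I;H)$. The left-hand side is weakly
lower semicontinuous. So $w$ satisfies \eqref{ener} for almost every $s$, and
$(w(t_1),w(t_2))\in G(U,g)$.
\end{proof}

The next lemma provides an absorbing ball.

\begin{lem}\label{abs}
Suppose $f=f_1+f_2$, where $\sup_t\int_t^{t+1}\|f_1\|\,ds\le M$ and
$\|f_2\|_b\le1$. Then every Leray-Hopf solution of \eqref{ns} on a right
half-line satisfies $\|u(t)\|\le4M+3$ for all large $t$.
\end{lem}

\begin{proof}
Gronwall's lemma applies to inequalities which hold from almost every initial
time; see \cite{ball}. Thus \eqref{ener} and $\|u\|\le\|u\|_V$ give, for almost
every $s$ and all $t>s$,
\[
\|u(t)\|^2\le e^{s-t}\|u(s)\|^2+
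\int_s^te^{r-t}\big(2\|f_1\|\,\|u\|+\|f_2\|_{V'}^2\big)dr.
\]
Hence $Y=\sup_{[s,t]}\|u\|$ satisfies $Y^2\le\|u(s)\|^2+4MY+2$, so $u$ is
bounded for $t\ge s$. Then $Y_\infty=\limsup_{t\to\infty}\|u(t)\|$ satisfies
$Y_\infty^2\le4MY_\infty+2$, which gives $Y_\infty\le4M+2$.
\end{proof}

We next describe the free decay. Since $B$ maps $V\times V$ boundedly into
$H^{-1/2}$, we have
\be\label{smooth}
\|e^{-tA}B(u,v)\|_V+e^t\|e^{-tA}QB(u,v)\|_V
\le C(1+t^{-3/4})e^{-t}\|u\|_V\|v\|_V .
\ee
For $v\in E$, a \emph{kick} $v$ at time $\tau$ means the force
$g(t)=e^{\tau-t}v$ on $[\tau-1,\tau]$.

\begin{lem}\label{decay}
Suppose $U=0$. There exist $a_0,C>0$ with the following properties.

(i) If $g=0$ and $a=\|w(0)\|_V\le a_0$, then the strong solution is global, and
\[
\|w(t)-e^{-tA}w(0)\|_V\le Ca^2e^{-t},\qquad
\|Qw(t)\|_V\le Ca(1+t)e^{-2t}.
\]

(ii) If $g$ is a kick $v$ at time $\tau$ and
$a=\|w(\tau-1)\|_V+\|v\|\le a_0$, then the strong solution exists on
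$[\tau-1,\tau]$, and
\[
\|w(\tau)-e^{-A}w(\tau-1)-v\|_V\le Ca^2 .
\]

(iii) Let $g=0$, and let $w$ be a Leray-Hopf solution on $(0,\tau)$ with
$\|w\|\le R$. If $R^2/a_0^2\le t<\tau$, then \eqref{ener} holds from the time
$t$, and
\[
\|w(t)\|\le Re^{-t},\qquad \|w(t)\|_V\le C_Re^{-t},\qquad
\|Qw(t)\|_V\le C_R(1+t)e^{-2t}.
\]
\end{lem}

\begin{proof}
By \eqref{smooth}, Duhamel's formula defines a contraction on a ball of radius
$2a$ for the norm $\sup_te^t\|w(t)\|_V$. Inserting the bound
$\|w(t)\|_V\le2ae^{-t}$ into that formula gives both estimates in (i). The
proof of (ii) is the same, since
$\int_{\tau-1}^\tau e^{-(\tau-t)A}g(t)\,dt=v$.

In (iii), \eqref{ener} gives $\|w(t)\|\le Re^{-t}$ and
$\int_0^\tau\|w\|_V^2dt\le R^2/2$. So there is $s<R^2/a_0^2$ such that
$\|w(s)\|_V\le a_0$ and \eqref{ener} holds from $s$. By weak-strong uniqueness,
$w$ is the strong solution of (i) from then on. In particular it satisfies the
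energy equality after the time $s$.
\end{proof}

We close this section with the attractor of a quasi-periodic force
$F(\theta+t\nu)$, where $F\in C(\T^m;V')$ and $\nu\in\R^m$. For $\theta\in\T^m$,
let $\cala(\theta)$ be the set of values at $t=0$ of all bounded Leray-Hopf
solutions of \eqref{ns} on $\R$ with this force. These sets are the fibers of
the weak pullback attractor.

\begin{lem}\label{att}
The sets $\cala(\theta)$ are nonempty and weakly compact. The function
$\cala:\T^m\to2^H$ is measurable and has a Borel selection.
\end{lem}

\begin{proof}
Bounded solutions on $\R$, and solutions starting from zero, satisfy
$\|u(t)\|\le\max\|F\|_{V'}$ by \eqref{ener}. Apply the proof of Lemma \ref{usc}
on the intervals $(-n,n)$, together with a diagonal process. For solutions
starting from zero at times tending to $-\infty$, this gives
$\cala(\theta)\ne\emptyset$. For bounded solutions on $\R$ with
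$\theta_n\to\theta$, it shows that $\cala$ is weakly upper semicontinuous, and
in particular that its values are weakly compact. So $\cala$ is measurable by
Theorem \ref{meas}. A measurable function with nonempty closed values in a
Polish space has a measurable selection \cite{krn}.
\end{proof}

\section{Perturbations of Kolmogorov flows}

In this section we construct a background flow which squares one Fourier
coefficient of a small solution. Put
\[
U_1=5\cos(2x_2)\,e_1,\qquad Lw=-Aw-B(U_1,w)-B(w,U_1).
\]
The operator $L$ has compact resolvent and generates an analytic semigroup. We
first determine its unstable spectrum.

\begin{lem}\label{spec}
The spectrum of $L$ in $\{\re\mu\ge0\}$ consists of a single real eigenvalue
$\sigma>0$, of algebraic multiplicity two. Its spectral projection on $H$ is
$w\mapsto\re(\lambda(w)\phi)$. Here $\lambda:H\to\C$ is bounded, real linear,
and equal to $\ell_1$ on $E$, and $\phi$ is an eigenfunction of the form
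\be\label{phi}
\phi=(-\partial_2\psi,\partial_1\psi,0),\qquad
\psi=\sum_{n\ \mathrm{even}}\psi_ne^{i(x_1+nx_2)},
\ee
with $\psi_n\ne0$ for every even $n$.
\end{lem}

\begin{proof}
Let $w$ be a complex solution of $w_t=Lw$, and put $q=\Delta w_2$. Eliminating
the pressure gives the Orr-Sommerfeld equation
\[
q_t+5\cos(2x_2)\,\partial_1(q+4w_2)=\Delta q .
\]
With $\gamma_k=1-4/|k|^2$, the Fourier coefficients of $q$ satisfy
\be\label{os}
\dot q_k=-|k|^2q_k-\frac{5ik_1}2
\big(\gamma_{k+2e_2}q_{k+2e_2}+\gamma_{k-2e_2}q_{k-2e_2}\big).
\ee
An eigenfunction of $L$ with $w_2=0$ satisfies
$\re\mu\,\|w\|^2=-\|w\|_V^2<0$. Hence the map $w\mapsto q$ is injective on the
spectral subspace for $\{\re\mu\ge0\}$, and it suffices to study \eqref{os}.
This system splits into chains $k+2\Z e_2$. The chains with $k_1=0$ are
diagonal and stable. On the other chains we have
\be\label{ens}
\frac d{dt}\sum\gamma_k|q_k|^2=-2\sum\gamma_k|k|^2|q_k|^2 .
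\ee

Suppose first that all $\gamma_k\ge0$ on the chain. For an eigenvector with
$\re\mu\ge0$, \eqref{ens} gives $\gamma_kq_k=0$ for all $k$, and then $q=0$ by
\eqref{os}. This covers all chains with $|k_1|\ge2$.

Suppose next that $|k_1|=1$ and that the chain does not contain $\pm e_1$. Then
no $\gamma_k$ vanishes, and $\gamma_k<0$ only if $|k|^2\in\{2,3\}$, in which
case $|\gamma_k|\le1$. Put $a_k=|\gamma_k|^{1/2}|q_k|$ and compute
$\frac12\frac d{dt}\sum a_k^2$. The coupling between two neighbors cancels when
their coefficients $\gamma$ have the same sign. If $\gamma_k<0<\gamma_{k'}$, it
is at most
\[
5\sqrt{|\gamma_k|\gamma_{k'}}\;a_ka_{k'}
\le\frac12|k'|^2a_{k'}^2+\frac{25\gamma_{k'}}{2|k'|^2}a_k^2
\le\frac12|k'|^2a_{k'}^2+\frac{25}{32}a_k^2,
\]
because $\gamma_{k'}/|k'|^2\le1/16$. Each such $k'$ has at most one neighbor
with $\gamma<0$, and each such $k$ has at most two neighbors with $\gamma>0$.
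Since $25/16<2\le|k|^2$, the sum $\sum a_k^2$ decays exponentially. So these
chains are stable too.

It remains to consider the chain $k=(1,2n,0)$ and its complex conjugate. We
index it by $n$, so that $|k|^2=1+4n^2$, $\gamma_0=-3$ and $\gamma_n>0$ for
$n\ne0$. By \eqref{ens}, the quantity $J=-\sum\gamma_n|q_n|^2$ satisfies
\[
\frac d{dt}(e^{2t}J)=8e^{2t}\sum n^2\gamma_n|q_n|^2\ge0 .
\]
For a solution in the spectral subspace for $\{\re\mu\ge0\}$, we have
$e^{2t}J\to0$ as $t\to-\infty$. Hence $J\ge0$ on this subspace, and there
$q_0=0$ implies $q=0$. The subspace therefore has dimension at most one.

To find an unstable eigenvalue we follow \cite{ms}. Let $q_{-n}=q_n$ and
$\gamma_nq_n=(-i)^nb_n$ for $n\ge0$. The eigenvalue problem with eigenvalue
$\sigma\ge0$ becomes
\[
b_1=\frac{\sigma+1}{15}\,b_0,\qquad d_nb_n=b_{n-1}-b_{n+1}\quad(n\ge1),\qquad
d_n=\frac{2(\sigma+1+4n^2)}{5\gamma_n}.
\]
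The continued fractions $r_n=1/(d_n+r_{n+1})$ are positive and continuous in
$\sigma$. The sequence $b_n=r_1\cdots r_n$, $b_0=1$, decays faster than
exponentially and solves the equations with $n\ge1$. At $\sigma=0$ we have
$d_1=10$ and $d_2>1$, so $r_1>1/11>1/15$. Moreover $r_1\to0$ as
$\sigma\to\infty$. Hence $r_1=(\sigma+1)/15$ for some $\sigma>0$. The
corresponding planar field is an eigenfunction of $L$ of the form \eqref{phi},
and none of its coefficients vanishes. The conjugate chain gives $\bar\phi$.

Finally, the matrix of \eqref{os} on this chain becomes symmetric after its
$n$-th row is multiplied by $\gamma_n$. So the left eigenvector is
$\{\gamma_nq_n\}$, whose entry at $n=0$ is nonzero. The only wave vector of
length one in the chain is $e_1$. Therefore $\lambda$ is a nonzero multiple of
$\ell_1$ on $E$, and we normalize $\phi$ so that this multiple is one.
\end{proof}

The nonlinear equation amplifies $\lambda(w)$ in the following way.

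\begin{lem}\label{amp}
There exist $b_*,C>0$ with the following property. Suppose $U=U_1$, $g=0$,
$t_1>0$ and $0<b\le b_*$. Let $a=\|w(0)\|_V$, and assume that
\[
|\lambda(w(0))|\le be^{-\sigma t_1},\qquad a^{3/2}\le be^{-\sigma t_1}.
\]
Then the strong solution of \eqref{pert} exists on $[0,t_1]$, and
\be\label{amp1}
\big\|w(t_1)-e^{\sigma t_1}\re\big(\lambda(w(0))\phi\big)\big\|_V
\le C\big(a+a^2e^{\sigma t_1}+b^2\big),
\ee
\be\label{amp2}
|\ell_2(w(t_1))|\le Ca .
\ee
\end{lem}

\begin{proof}
By Lemma \ref{spec}, there is $c>0$ such that $e^{tL}$ decays like $e^{-ct}$ on
$\ker\lambda$. Since $L+A$ is of first order, $e^{tL}$ has the same smoothing
property as $e^{-tA}$ for $t\le1$. Hence
\[
\|e^{tL}B(u,v)\|_V\le C(1+t^{-3/4})e^{\sigma t}\|u\|_V\|v\|_V,
\]
with $e^{-ct}$ in place of $e^{\sigma t}$ if $\lambda(B(u,v))=0$. Put
$m(t)=ae^{-ct}+be^{\sigma(t-t_1)}$. Then $\|e^{tL}w(0)\|_V\le C_1m(t)$. As long
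as $\|w\|_V\le2C_1m$, Duhamel's formula gives
\be\label{amp3}
\|w(t)-e^{tL}w(0)\|_V\le C\big(a^2e^{\sigma t}+b^2e^{2\sigma(t-t_1)}\big)
\le C(a^{1/2}+b)\,m(t).
\ee
Since $a\le b_*^{2/3}$, the last expression is at most $C_1m(t)/2$ when $b_*$
is small. So the solution exists on $[0,t_1]$ and satisfies \eqref{amp3} there.
This proves \eqref{amp1}.

Write $w=w^e+w^o$, where $w^e$ is invariant, and $w^o$ changes sign, under the
translation by $\pi e_2$. This translation commutes with $L$ and $B$ and fixes
$\phi$. Hence $\lambda$ vanishes on fields which change sign, and
\[
w^o_t=Lw^o-B(w^e,w^o)-B(w^o,w^e).
\]
Therefore
\[
\sup_{[0,t_1]}\|w^o\|_V\le Ca+C(a+b)\sup_{[0,t_1]}\|w^o\|_V ,
\]
so $\|w^o(t_1)\|_V\le Ca$ if $b_*$ is small. Since $\ell_2(w)=\ell_2(w^o)$, we
obtain \eqref{amp2}.
\end{proof}

The wave $\phi$ is $\pi$-periodic in $x_2$, so its Reynolds stress does not act
on $\ell_2$. We break this symmetry by a short pulse
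\[
U_*=\theta h^{-1}\cos(x_2+\beta)\,e_1,\qquad 0\le t\le h\le1 .
\]
Let $\phi(t)$, with $\phi(0)=\phi$, solve the linear part of \eqref{pert} with
$g=0$, where $U=U_*$ on $[0,h]$ and $U=0$ afterwards. It is a planar field with
a stream function $\sum_{n\in\Z}\psi_n(t)e^{i(x_1+nx_2)}$, and
$\|\phi(t)\|_V\le Ce^{-t}$. Note that
\be\label{l2B}
\ell_2(B(u,v))=i\,\widehat{u_2v_1}(e_2).
\ee
For $z\in\C$ and $v=\re(z\phi(t))$, this gives
\[
-\ell_2(B(v,v))=\frac i4|z|^2\sum_n(2n+1)\psi_{n+1}(t)\overline{\psi_n(t)}.
\]
Accordingly we set
\be\label{kappa}
\kappa=\frac i4\int_0^\infty e^t
\sum_n(2n+1)\psi_{n+1}(t)\overline{\psi_n(t)}\,dt .
\ee

\begin{lem}\label{nonzero}
The numbers $\theta$, $\beta$ and $h$ can be chosen so that $\kappa\ne0$.
\end{lem}

\begin{proof}
Put $K_n=1+n^2$. During the free decay $\dot\psi_n=-K_n\psi_n$. So the part of
\eqref{kappa} coming from $t\ge h$ equals
\[
\frac i4e^h\sum_na_n\psi_{n+1}(h)\overline{\psi_n(h)},\qquad
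a_n=\frac{2n+1}{K_n+K_{n+1}-1}=\frac{2n+1}{2(n^2+n+1)} .
\]
During the pulse, the vorticity equation reads
\[
\partial_t\Delta\psi+\theta h^{-1}\cos(x_2+\beta)\,
\partial_1(\Delta\psi+\psi)=\Delta^2\psi .
\]
Differentiate with respect to $\theta$ at $\theta=0$, and let $h\to0$. The
derivative of $\psi_n(h)$ converges, in every Sobolev norm of the stream
function, to
\[
-\frac i{2K_n}\Big(e^{i\beta}(n-1)^2\psi_{n-1}
+e^{-i\beta}(n+1)^2\psi_{n+1}\Big),
\]
where the $\psi_n$ are the coefficients in \eqref{phi} and $\psi_n=0$ for odd
$n$. The interval $[0,h]$ contributes $O(h)$ to the derivative of
\eqref{kappa}. Consequently $\partial_\theta\kappa|_{\theta=0}$ converges to
$c_+e^{i\beta}+c_-e^{-i\beta}$, where $c_\pm$ do not depend on $\beta$ and
\[
c_+=-\frac18\sum_{n\ \mathrm{even}}n^2|\psi_n|^2
\Big(\frac{a_{n-1}}{K_{n-1}}-\frac{a_n}{K_{n+1}}\Big).
\]
The bracket is even in $n$, because $a_{-n-1}=-a_n$. It is positive for
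$n\ge2$, because $a_n$ is positive and decreasing for $n\ge1$. Since
$\psi_2\ne0$, we get $c_+<0$. Choose $\beta$ with
$c_+e^{i\beta}+c_-e^{-i\beta}\ne0$, and then $h$ so small that
$\partial_\theta\kappa|_{\theta=0}\ne0$. Then $\kappa\ne0$ for some $\theta$.
\end{proof}

From now on the pulse $U_*$ and the number $\kappa\ne0$ are fixed, and $\eps>0$
is a small parameter. Consider a family of fields $w$ and a bounded family of
complex numbers $z$, depending on $\eps$ and possibly on other parameters. We
say that $w$ \emph{carries $z$ in direction} $j\in\{1,2\}$ if, uniformly as
$\eps\to0$,
\be\label{carry}
\|w\|_V=O(\eps^3),\qquad \|Qw\|_V=O(\eps^{9/2}),\qquad
\ell_j(w)=\eps^4z+O(\eps^{9/2}).
\ee
By Lemma \ref{spec}, if $j=1$ this implies
\be\label{read}
\lambda(w)=\eps^4z+O(\eps^{9/2}).
\ee

Given $s>0$ and $r\in\C$, the \emph{cycle} $\mathcal C_1(s,r)$ is the following
choice of $(U,g)$.
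\begin{itemize}
\item First $U=U_1$ and $g=0$ during the time $\sigma^{-1}\log(s\eps^{-3})$.
\item Then comes an interval of length $2\log(1/\eps)$, with $U=U_*$ on its
initial part of length $h$ and $U=0$ on the rest. Here $g=0$, except for the
kick $2\eps^4\re(re^{ix_2})e_1$ at the final time.
\end{itemize}
Exchanging the first two coordinates, and the first two components, preserves
\eqref{pert} and exchanges $\ell_1$ and $\ell_2$. We denote by
$\mathcal C_2(s,r)$ the image of $\mathcal C_1(s,r)$ under this symmetry.

\begin{lem}\label{square}
Suppose the initial value carries $z$ in direction $j$. Then, for small $\eps$,
the strong solution of \eqref{pert} exists during the cycle
$\mathcal C_j(s,r)$, and its final value carries $s^2\kappa|z|^2+r$ in
direction $3-j$.
\end{lem}

\begin{proof}
By symmetry we may take $j=1$. In the first phase we apply Lemma \ref{amp} with
$e^{\sigma t_1}=s\eps^{-3}$, $a=O(\eps^3)$ and $b=s(1+\sup|z|)\eps$. Its
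hypotheses hold by \eqref{carry} and \eqref{read}. Taking the end of this phase
as the origin of time, we obtain
\be\label{sq1}
w(0)=s\eps\re(z'\phi)+O(\eps^2)\ \text{ in }V,\qquad
\ell_2(w(0))=O(\eps^3),
\ee
where $z'=z+O(\eps^{1/2})$.

For the moment we omit the kick. On the fixed interval $[0,h]$ the solution
differs from that of the linear equation by $O(\eps^2)$. Together with Lemma
\ref{decay}\,(i), this gives, for all $t\ge0$,
\be\label{sq2}
w(t)=s\eps\re(z'\phi(t))+O(\eps^2e^{-t})\ \text{ in }V,\qquad
\|Qw(t)\|_V\le C\eps(1+t)e^{-2t}.
\ee
The background is parallel to $e_1$ and depends only on $x_2$. The average of
$w_2$ over $x_1$ and $x_3$ vanishes, since $w$ is divergence free with zero
mean. By \eqref{l2B}, it follows that $\ell_2(B(U,w)+B(w,U))=0$. Hence
\[
\frac d{dt}\big(e^t\ell_2(w)\big)=-e^t\ell_2(B(w,w)).
\]
We integrate up to $\tau=2\log(1/\eps)$. By \eqref{kappa}, \eqref{sq1} and
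\eqref{sq2},
\[
e^\tau\ell_2(w(\tau))=s^2\eps^2\kappa|z'|^2+O(\eps^3).
\]
Since $e^{-\tau}=\eps^2$, we conclude that
\[
\ell_2(w(\tau))=\eps^4s^2\kappa|z|^2+O(\eps^{9/2}),\qquad
\|w(\tau)\|_V=O(\eps^3),\qquad \|Qw(\tau)\|_V=O(\tau\eps^5).
\]
By Lemma \ref{decay}\,(ii), the kick changes $w(\tau)$ by
$2\eps^4\re(re^{ix_2})e_1+O(\eps^6)$. This adds $\eps^4r$ to $\ell_2$, up to an
admissible error.
\end{proof}

\section{Nonexistence of almost periodic solutions}

In this last section we combine the cycles into one period of the force, and
prove the main result. The constants are chosen in the following order.

First, put
\[
M=1+10\big(\|U_1\|_{W^{1,\infty}}+\|U_*\|_{W^{1,\infty}}\big),\qquad R=4M+3 .
\]
Let $\vartheta=\kappa/|\kappa|$ and $p_0=\ell_1(\re(\vartheta\phi))$. By
\eqref{phi} we have $p_0=i\vartheta\psi_0/2\ne0$.

Second, let $b>0$ be a small number, which is fixed in Lemma \ref{period} below
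and depends only on the preceding constants. Put $\eta=b|p_0|/(2R)$. We take
$b$ so small that $\eta\le1$.

Third, fix an odd integer $m$ with $N=2^m\ge1000/\eta$.

The parameter $\eps$ is chosen last. We put
\[
\tau=4\log(1/\eps),\qquad \Lambda=2R\,\eps^4p_0/|p_0|,\qquad
z(w)=\ell_1(w)/\Lambda .
\]
For $c\in[2,6]$, a \emph{period with parameter} $c$ consists of the following
phases.
\begin{itemize}
\item[(a)] An interval of length $\tau$ on which $U=0$. Here $g=0$, except for
the kick $2c\re(\Lambda e^{ix_1})e_2$ at the final time.
\item[(b)] The cycle $\mathcal C_1(s_0,0)$, where $4R^2s_0^2|\kappa|=1/50$.
\item[(c)] The $m$ cycles
$\mathcal C_2(s_1,-\vartheta),\mathcal C_1(s_1,-\vartheta),\dots,
\mathcal C_2(s_1,-\vartheta)$, where $s_1^2|\kappa|=2$.
\item[(d)] An interval of length $\sigma^{-1}\log(b\eps^{-4})$ on which $U=U_1$
and $g=0$.
\end{itemize}
The total length $T$ and the background $U$ do not depend on $c$. Let
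$I=(0,T+\tau+1)$. Denote by $(U,g_{c,c'})$ the restriction to $I$ of a period
with parameter $c$ followed by a period with parameter $c'$.

\begin{lem}\label{period}
The number $b$ can be chosen so that the following holds for all small $\eps$
and all $c,c'\in[2,6]$. Suppose $w$ is a Leray-Hopf solution of \eqref{pert} on
$I$ for the pair $(U,g_{c,c'})$, and $\|U+w\|\le R$ almost everywhere. Then
$z=z(w(\tau))$ and $z'=z(w(T+\tau))$ satisfy
\be\label{strict}
|z-c|<1,\qquad
\Big|z'-c'-\eta P_N\big(|z|^2/50\big)\Big|<\frac\eta4 .
\ee
\end{lem}

\begin{proof}
We apply Lemma \ref{decay}\,(iii) up to the time $\tau-1$, and then Lemma
\ref{decay}\,(ii). By weak-strong uniqueness, $w$ coincides from the time
$\tau-1$ on with the strong solution, whose existence up to $T+\tau$ is shown
in the course of the proof. We obtain
\[
|\ell_1(w(\tau))-c\Lambda|\le R\eps^4+O(\eps^8),\quad
\|w(\tau)\|_V=O(\eps^4),\quad \|Qw(\tau)\|_V=O(\tau\eps^8).
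\]
Hence $|z-c|\le\frac12+O(\eps^4)$, which is the first inequality in
\eqref{strict}. Moreover, $w(\tau)$ carries $\eps^{-4}\Lambda z$ in direction
$1$, and $|\eps^{-4}\Lambda z|=2R|z|$.

By Lemma \ref{square}, after phase (b) the solution carries $\vartheta y_0$ in
direction $2$, where $y_0=|z|^2/50\in[0,1]$. Each cycle in phase (c) replaces
$\vartheta y$, for real $y$, by $\vartheta(2y^2-1)$, and changes the direction.
Since $m$ is odd, after phase (c) the solution carries $\vartheta y$ in
direction $1$, where
\[
y=P_N(y_0)\in[-1,1].
\]
The constants in \eqref{carry} depend on $m$, but not on $\eps$, $w$, $c$ or
$c'$.

In phase (d) we use \eqref{read} and Lemma \ref{amp}, with
$e^{\sigma t_1}=b\eps^{-4}$ and with $2b\le b_*$ in place of $b$. This gives
\[
\|w(T)-by\re(\vartheta\phi)\|_V\le Cb^2+o(1)\qquad\text{as }\eps\to0,
\]
where $C$ does not depend on $b$ or $m$. For small $b$, Lemma
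\ref{decay}\,(i) and (ii) apply to the following phase (a), and yield
\[
\big|\ell_1(w(T+\tau))-c'\Lambda-\eps^4b\,p_0y\big|
\le\eps^4\big(C'b^2+o(1)\big).
\]
Again $C'$ does not depend on $b$ or $m$. Dividing by $|\Lambda|$, we find
\[
|z'-c'-\eta y|\le\frac{C'b}{|p_0|}\,\eta+o(1).
\]
It suffices to choose $b$ with $C'b\le|p_0|/8$, then $m$, and then $\eps$.
\end{proof}

We can now state and prove the main result.

\begin{thm}\label{main}
Suppose $d\in\{2,3\}$ and $\alpha/2\pi$ is irrational. Then there exist
$T,\delta>0$ and a smooth function $F:\T^2\to H$, whose values contain only the
wave vectors $\pm e_1,\pm e_2,\pm2e_1,\pm2e_2$, such that the quasi-periodic
force
\[
f_\alpha(t)=F(2\pi t/T,\ \alpha t/T)
\]
has the following property. If $\|f-f_\alpha\|_b\le\delta$, then there is no
Leray-Hopf solution of \eqref{ns} on a right half-line for which
$\ell_1(u(t))$ is asymptotically almost periodic.

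In particular, for every such $f$, equation \eqref{ns} has no Leray-Hopf
solution on $\R$ which is almost periodic in $H$ in the strong, weak or
Stepanov sense. If in addition $f$ is quasi-periodic as in Lemma \ref{att},
then its attractor is nonempty and measurable, but contains no weakly
continuous invariant torus.
\end{thm}

\begin{proof}
Fix the constants as in Lemma \ref{period}. We take $\eps$ so small that all
kicks satisfy $\|g\|\le1$, and that all phases other than the pulses last
longer than $4$.

We first pass from the idealized system to its neighbors. Let $G$ be given by
\eqref{defG} with $t_1=\tau$ and $t_2=T+\tau$. We regard it as a function on
$X=[2,6]^2\times X_M$ which does not depend on the first factor. By Lemma
\ref{usc}, it is weakly upper semicontinuous. The set
\[
K=\{(c,c',U,g_{c,c'}):c,c'\in[2,6]\}
\]
is compact in $X$. For a point of $X$ with first components $c,c'$ and for
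$(v,v')\in H\times H$, put
\[
\Psi=\max\Big\{|z(v)-c|-1,\
\big|z(v')-c'-\eta P_N\big(|z(v)|^2/50\big)\big|-\frac\eta4\Big\}.
\]
This function depends on $v$ and $v'$ through one Fourier coefficient of each,
so it has the continuity required in Lemma \ref{stable}. By Lemmas \ref{period}
and \ref{stable}, there exists $\delta_1>0$ such that
\be\label{near}
\Psi<0\ \text{ on }G(x)\quad\text{whenever }\operatorname{dist}(x,K)<\delta_1 .
\ee

Next we define the force. Let $c_n=4+2\cos n\alpha$. For each $n\in\Z$, place a
period with parameter $c_n$ on $[nT,(n+1)T)$. This defines $(U,g)$ on $\R$. The
background $U$ is $T$-periodic, and
\[
g(t)=g_0(t)+\cos(n\alpha)\,g_1(t)\qquad\text{for }nT\le t<(n+1)T,
\]
where $g_0,g_1$ are $T$-periodic and $g_1$ vanishes near $T\Z$. Let $\widetilde
U$, $\widetilde g$, $\widetilde g_0$ and $\widetilde g_1$ be the convolutions
of these functions in time with a standard mollifier. We choose its width less
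than $1/2$, and so small that $(\widetilde U,\widetilde g)$ is within
$\delta_1/2$ of $(U,g)$ in the metric of $X_M$ on each interval $nT+I$. Set
\[
f_\alpha=\widetilde U_t+A\widetilde U+\widetilde g .
\]
For $0\le\theta_1\le2\pi$ and $t'=T\theta_1/2\pi$, put
\[
F(\theta_1,\theta_2)=(\widetilde U_t+A\widetilde U+\widetilde g_0)(t')
+\cos\Big(\theta_2-\frac{\alpha\theta_1}{2\pi}\Big)\widetilde g_1(t').
\]
Since $\widetilde g_1$ vanishes near $T\Z$, the function $F$ is smooth on
$\T^2$, and $f_\alpha$ has the stated form.

Shear flows in different directions are separated by long intervals on which
$U=0$. So $\widetilde U$ is a shear flow at each time, and
$B(\widetilde U,\widetilde U)=0$. On any interval of length $2$, the total
variation of $U$ in $H$ is at most $\|U_1\|+2\|U_*\|$, while
$\|AU\|\le4\|U\|$ and $\|g\|\le1$. Hence
\[
\sup_t\int_t^{t+1}\|f_\alpha\|\,ds\le M .
\]

Choose $0<\delta\le1$ so small that $\|f-f_\alpha\|_b\le\delta$ implies
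$\|f-f_\alpha\|_{L^2(nT+I;V')}<\delta_1/2$ for all $n$. Let $u$ be a Leray-Hopf
solution on a right half-line for such a force $f$. By Lemma \ref{abs},
$\|u(t)\|\le R$ for large $t$. By \eqref{force}, $w=u-\widetilde U$ is a
Leray-Hopf solution of \eqref{pert} for the pair
$(\widetilde U,\widetilde g+f-f_\alpha)$. On $nT+I$, after a translation in
time, this pair is within $\delta_1$ of $(U,g_{c_n,c_{n+1}})$. Near the times
$nT+\tau$ the field $\widetilde U$ is a multiple of $U_1$, so
$\ell_1(\widetilde U)=0$ there. It follows from \eqref{near} that
\[
z_n=\ell_1(u(nT+\tau))/\Lambda
\]
satisfies \eqref{rec} for all large $n$. By Lemma \ref{obs}, the sequence
$\{z_n\}$ is not asymptotically almost periodic. Therefore neither is the
function $\ell_1(u(t))$.

If $u$ is strongly or weakly almost periodic in $H$, then $\ell_1(u(t))$ is
almost periodic, which we have just excluded. If $u$ is Stepanov almost
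periodic in $H$, then it is bounded in $H$ by \eqref{ener}. Since
\[
\Big|\frac d{dt}\ell_1(u)\Big|\le C\big(\|u\|+\|u\|^2+\|f\|_{V'}\big),
\]
the function $\ell_1(u(t))$ is uniformly continuous. By Bochner's theorem
\cite{ap}, a uniformly continuous Stepanov almost periodic function is almost
periodic, so this case is excluded as well.

Finally, a weakly continuous invariant torus is a weakly continuous selection
$\Gamma$ of $\cala$ such that $\Gamma(\theta+t\nu)$ is a Leray-Hopf solution
for each $\theta$. It would provide a weakly almost periodic solution. Together
with Lemma \ref{att}, this proves the last assertion.
\end{proof}

\end{document}
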